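# The sharp threshold for exact model selection under general well-conditioned designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanmard and Montanari proved that the Gauss-Lasso recovers the support of a sparse regression vector under a generalized irrepresentability condition, provided the nonzero coefficients exceed a design-dependent multiple of $\sigma\sqrt{\log p/n}$. Later work removed irrepresentability, but the optimal multiple was known only for special designs. We determine it, up to a factor $1+o(1)$, for every Gaussian design whose covariance has eigenvalues bounded away from zero and infinity, when $n\gg s\log p$ and $s=o(p)$. The support is arbitrary, and no sparsity, incoherence or irrepresentability is assumed of the covariance. The threshold is attained in polynomial time if the covariance is known, or if it is unknown and $n\ge p^{1-c}$. Both results follow from a non-asymptotic theorem for deterministic designs. Attaining the threshold efficiently for unknown covariance and all $p$ would solve a negative-spike sparse PCA problem with far fewer than $s^2$ samples.

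## 1. Previous results

We observe $Y=X\theta+\sigma w$, with $X\in\mathbb R^{n\times p}$ and $w\sim N(0,I_n)$. The goal is to recover $S=\operatorname{supp}\theta$ uniformly over
$$\Theta(s,a)=\{\theta\in\mathbb R^p:\ \|\theta\|_0\le s,\ |\theta_j|\ge a\text{ whenever }\theta_j\ne0\}.$$

Javanmard and Montanari [1] treat rows distributed as $N(0,\Sigma)$, with $n\gtrsim s\log p$. They assume generalized irrepresentability with slack $\eta$, for a set $T\supseteq S$ and a sign vector $v$. The Gauss-Lasso then succeeds if, among other conditions,
$$|\theta_j|\ge\frac{4\sigma}{\eta}\sqrt{\frac{c_1\log p}{n}}\Big(c_2+\tfrac32\big|[\Sigma_{TT}^{-1}v_T]_j\big|\Big)\qquad(j\in S).$$
They also prove a deterministic-design version, and ask which signals and designs allow efficient support recovery. The best other results I know fall into three groups.

* **General designs, up to constant factors.** Concave penalties and multistage Lasso methods succeed without irrepresentability when $a\ge C\sigma\sqrt{\log p/n}$, under sparse or restricted eigenvalue conditions [2, 3, 4]. Best subset selection is optimal up to constants in the worst case over a class of covariances [5, 6]. Rate-optimal $\ell_\infty$ recovery in nearly linear time is obtained in [7].
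* **Essentially orthogonal designs.** The sharp threshold in the Gaussian sequence model is $\sqrt{2\log p}+\sqrt{2\log s}$ [8]. Extensions to independent Gaussian designs and to near-isometries are in [9, 10].
* **Sparse Gram matrices and random supports.** Ji and Jin [11] and Jin, Zhang and Zhang [12] obtain sharp phase diagrams when the support splits into small, nearly orthogonal components.

We give the sharp constant for each individual well-conditioned covariance, in the worst case over supports. A support may form one large connected component. Many tiny correlations may also add up to an effect of order one, as in the confounder example of [1].

## 2. Results

First let $X$ be deterministic, with columns $x_j$ and Gram matrix $G=X^\top X$. Rescale so that $\sigma=1$ and the columns have norms of order one. Fix $0<\kappa\le1\le K$. Our only design assumption is the sparse Riesz condition
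$$\kappa\|h\|^2\le\|Xh\|^2\le K\|h\|^2\quad\text{whenever }\|h\|_0\le m.\tag{SR}$$

Put $t(k)=\sqrt{2\log k}$ and define
$$u(F)=\min\{\|X_Fh\|:\ |h_i|\ge1\text{ for all }i\in F\},\qquad u_j=\min_{F\ni j,\ |F|\le s}u(F),$$
$$\nu_j(V)=\sqrt{(G_{VV}^{-1})_{jj}}\qquad(j\in V).$$
Order these numbers as $u_{(1)}\le\dots\le u_{(p)}$ and $\nu_{(1)}(V)\ge\nu_{(2)}(V)\ge\cdots$. The threshold is $a^*=a^*(G,s)=\max(a_1,a_2)$, where
$$\boxed{\ a_1=\max_{1\le k\le p}\frac{t(k)+t(k\wedge s)}{u_{(k)}},\qquad a_2=\max_{V,k:\ 1\le k\le|V|\le s}2\,t(k)\,\nu_{(k)}(V).\ }$$
The term $a_1$ is the cost of locating small groups of coefficients that partly cancel. The term $a_2$ is the cost of deciding which coefficients vanish inside a known model of size $s$.

**Theorem 1 (deterministic designs).** There are constants $C_*,p_0$, depending only on $\kappa,K$, with the following property. Assume (SR), $p\ge p_0$, $(\log p)^5\le m\le p$ and $1\le s\le m/C_*$. Put
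$$\delta=\sqrt{s/m}+\sqrt{\log\log p/\log p}.$$

(a) Suppose $a\ge(1+C_*\delta)a^*$ and $a\ge C_*\sqrt{\log(p/m)}$. For every $\theta\in\Theta(s,a)$, the polynomial-time selector of Section 3 recovers the support and signs of $\theta$ with probability at least $1-4/\log p$.

(b) Suppose $0<a\le(1-C_*\delta)a^*$. Every selector, efficient or not, recovers the support with probability at most $2/\log p$ for some $\theta\in\Theta(s,a)$.

Since $a^*\ge\sqrt{2\log p/K}$, the second condition in (a) is automatic when $m\ge p^{1-c}$, for a constant $c=c(\kappa,K)>0$.

**Theorem 2 (Gaussian designs).** Let the rows of $X$ be i.i.d. $N(0,\Sigma)$, independent of $w$, with $\kappa I\preceq\Sigma\preceq KI$. Let $p\to\infty$ with $s=o(p)$ and $s\log p=o(n)$. Fix $\varepsilon\in(0,1)$ and put $a_n^*=\sigma a^*(\Sigma,s)/\sqrt n$.

(a) If $a\le(1-\varepsilon)a_n^*$, the worst-case success probability over $\Theta(s,a)$ tends to $0$ for every selector, even one that knows $\Sigma$.

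(b) If $a\ge(1+\varepsilon)a_n^*$, a randomized polynomial-time selector that knows $\Sigma$ succeeds with probability tending to $1$, uniformly over $\Theta(s,a)$.

(c) In (b), knowledge of $\Sigma$ is unnecessary if $n\ge p^{1-c}$. More generally, it is unnecessary if $n\ge(\log p)^7$ and $a\ge C\sigma\sqrt{\log_+(p/n)/n}$. Here $c,C>0$ depend only on $\kappa,K$.

The next theorem explains the extra conditions in Theorems 1(a) and 2(c). For $\kappa<1$, let $\mathrm{NS}(\kappa)$ be the following problem. Put $d=s^3$ and $n=\lceil s^{3/2}\rceil$. Given $n$ samples from $N(0,I_d-(1-\kappa)vv^\top)$, where $v=\mathbf 1_S/\sqrt s$ and $|S|=s$, find $S$.

**Theorem 3 (reduction).** Let $1<\gamma<1/\kappa$ and $\sigma=1$. There is an integer $\Lambda$ such that the following holds with $p=d^\Lambda$ and $s\to\infty$. Suppose a polynomial-time selector, given $(s,a)$ but not $\Sigma$, succeeds with probability tending to $1$ uniformly over $\kappa I\preceq\Sigma\preceq I$, $a\ge\gamma a_n^*$ and $\theta\in\Theta(s,a)$. Then $\mathrm{NS}(\kappa)$ can be solved in randomized polynomial time with probability tending to $1$.

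Close variants of $\mathrm{NS}(\kappa)$ are conjectured to be hard with $n\ll s^2$ samples [13, 14, 15]. I prove only the reduction.

### Examples

If $G$ is invertible, then $1/u_j$ and $\nu_j(V)$ both lie between $G_{jj}^{-1/2}$ and $\sqrt{(G^{-1})_{jj}}$, by (2) below. In particular,
$$a^*\le\big(t(p)+t(s)\big)\max_j\sqrt{(G^{-1})_{jj}}.\tag{1}$$
For $G=I$ we recover $a^*=t(p)+t(s)$.

**The confounder of [1].** Let $\Sigma=I+\alpha(e_p\mathbf 1_{[s]}^\top+\mathbf 1_{[s]}e_p^\top)$ with $0\le\alpha\le(1-\eta)/\sqrt s$. Then $(\Sigma^{-1})_{jj}=1+O(1/s)$ for $j\le s$, and $(\Sigma^{-1})_{jj}=1$ for $s<j<p$. Since $t(1)=0$, the one remaining coordinate is irrelevant, and $a^*=t(p)+t(s)+O(1)$. So the confounder costs nothing to first order. This includes the values of $\alpha$ near $1/s$ that [1] does not cover.

**Autoregressive design.** For $\Sigma_{ij}=\rho^{|i-j|}$ and $s\ge2$,
$$a^*=\max\left\{\frac{t(p)+t(s)}{\sqrt{\min(1,\,2-2|\rho|)}},\ \ 2t(s)\sqrt{\frac{1+\rho^2}{1-\rho^2}}\right\}+O(1).$$
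Indeed, $u(F)^2$ equals $1$ for a singleton and $2-2|\rho|$ for an adjacent pair. For any other $F$, conditioning on the variables strictly between its endpoints gives $u(F)^2\ge2(1-\rho^2)$. Also $\nu_j(V)^2\le(1+\rho^2)/(1-\rho^2)$, with equality at the interior points of an interval.

For $\rho=1/2$, correlation costs nothing when $s\le p^{0.39}$, while $a_2$ dominates when $s\ge p^{0.4}$. Both terms of the threshold are therefore needed.

**Scope.** The selectors are given $s$, $a$ and $\sigma$, and $s$ is only an upper bound on $|S|$. Condition (SR) is of the type used in [2, 3]. It concerns all sparse vectors, so it is not formally implied by the local assumptions of [1]. Running times count real arithmetic operations, Gaussian samples and convex quadratic programs.

## 3. The selector

Write $L=\log p$, $\ell=\sqrt{\log L}$ and $\tau=L^{-2}$. Let $\Gamma$ be the graph on $[p]$ that joins $i\ne j$ when $|G_{ij}|>\tau$. Let $H_{ij}=G_{ij}\mathbf 1\{|G_{ij}|\le\tau\}$. Put
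$$\lambda=\kappa a/32,\qquad\varphi(x)=(1-2|x|/a)_+,$$
and apply $\varphi$ to vectors coordinatewise. The constants $D$ and $C_1$ below depend only on $\kappa,K$ and are fixed in the proof.

1. **Reweighted Lasso.** Start from $\omega=\mathbf 1$. Repeat $1+\lceil\log(ap)\rceil$ times: compute
$$b\in\arg\min_b\Big\{\tfrac12\|Y-Xb\|^2+\lambda\sum_j\omega_j|b_j|\Big\},$$
then set $\omega=\varphi(b)$.
2. **Threshold.** Let $A=\{j:|b_j|\ge a/2\}$.
3. **Clean.** Call a connected component $F$ of $\Gamma[A]$ *isolated* if $|F|\le D$ and $\|H_{i,A}\|\le2K\delta$ for all $i\in F$. For such $F$, let
$$Q_F=\big\|G_{FF}^{-1/2}\big(X_F^\top Y-H_{F,F^c}\,b_{F^c}\big)\big\|.$$
Delete an isolated component if $|F|>s$ or
$$Q_F<\max\big\{a\,u(F)/2,\ \ a\,u(F)-t(s)-C_1\delta\sqrt L\big\}.$$
Output the rest of $A$, with the signs of $b$.

Each $u(F)$ requires at most $2^D$ quadratic programs in at most $D$ variables. The selector never computes $a^*$.

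Step 1 is the local linear approximation [16, 3] of the minimax concave penalty [2]. Cleaning along a graph of strong correlations follows [12]. Near the threshold, our penalty is deliberately below the universal level, so Step 1 has many false positives. We show that they are scattered, and that their weak correlations cancel because the estimation error is an odd function of the noise. Each coordinate's error is then controlled by a bounded-dimensional projection of the noise. Applying Gaussian concentration to the Lasso as a Lipschitz function of the noise is an idea from [17].

## 4. Proof of Theorem 1(a)

### 4.1 Conventions and standard facts

The constants $c,C>0$ depend only on $\kappa,K$ and may change from line to line. We choose $D$, $C_1$, $C_*$ and $p_0$ in that order. We write $P_V$ for the projection onto the column span of $X_V$.

For $j\in V$ and $|V|\le m$,
$$1/\nu_j(V)=\min\{\|Xh\|:\ h_j=1,\ \operatorname{supp}h\subseteq V\}.\tag{2}$$
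The minimizer is $h^{j,V}=G_{VV}^{-1}e_j/\nu_j(V)^2$, and $\|h^{j,V}\|^2\le K/\kappa$. Thus $\nu_j(V)$ is nondecreasing in $V$. Both $u_j$ and $1/\nu_j(V)$ lie in $[\sqrt\kappa,\sqrt K]$, so $\sqrt{2L/K}\le a^*\le C\sqrt L$. We often use $t(xy)\le t(x)+t(y)$ for $x,y\ge1$, and $\delta\sqrt L\ge\ell$.

By (SR), $\|X_I^\top y\|^2\le K\|y\|^2$ whenever $|I|\le m$. Hence $\|X\|_{\rm op}^2\le2Kp/m$. Since $m\ge L^5$, it also follows that
$$\#\{i:|\langle y,x_i\rangle|>\tau\}\le CL^4\qquad\text{if }\|y\|^2\le K/\kappa.\tag{3}$$

Suppose $f$ is odd and $M$-Lipschitz on a symmetric set $\mathcal G\subseteq\mathbb R^n$. The odd part of an $M$-Lipschitz extension of $f$ is again an $M$-Lipschitz extension, and it has Gaussian mean zero. Gaussian concentration gives
$$\mathbb P(w\in\mathcal G,\ f(w)\ge x)\le e^{-x^2/2M^2}\qquad(x>0).\tag{4}$$
We also use the Maurey–Pisier inequality [18]: if $f$ is Lipschitz with $\mathbb Ef(w)=0$ and $r\ge2$, then
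$$(\mathbb E|f(w)|^r)^{1/r}\le C\sqrt r\,(\mathbb E\|\nabla f(w)\|^r)^{1/r}.\tag{5}$$

### 4.2 An odd, Lipschitz oracle estimator

Fix $\theta\in\Theta(s,a)$ with support $S$. Let $\beta$ minimize the weighted Lasso objective with noise $w$ and weights $\omega\in[0,1]^p$. Put $z=X^\top(Y-X\beta)$. The optimality conditions are
$$|z_j|\le\lambda\omega_j,\qquad z_j\beta_j=\lambda\omega_j|\beta_j|.$$
For a second problem $(w',\omega',\beta',z')$ and $d=\beta-\beta'$, we therefore have
$$\|Xd\|^2=\langle w-w',Xd\rangle+\langle z'-z,d\rangle,\qquad(z_j'-z_j)d_j\le\lambda|\omega_j-\omega_j'|\,|d_j|.\tag{6}$$

Let $\beta^0,z^0$ correspond to the weights $\omega^0=\mathbf 1_{S^c}$. By Lasso duality, the residual $Y-X\beta^0$ is the projection of $w$ onto the symmetric convex set $\{r:|\langle x_j,r\rangle|\le\lambda\omega_j^0\text{ for all }j\}$. It is therefore odd and $1$-Lipschitz in $w$.

Put $k_0=\lfloor10^{-4}\kappa m/K\rfloor$, so that $k_0\ge s$. Define
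$$\mathcal G=\{w:\ \#\{j\notin S:|z_j^0|\ge\lambda/4\}<k_0\},\qquad\mathcal W=\{\omega\in[0,1]^p:\ \|\mathbf 1-\omega\|\le3\sqrt{k_0}\}.$$
The set $\mathcal G$ is open and symmetric. Our hypotheses imply
$$a^2\ge L/K+\tfrac12C_*^2\log(p/m).\tag{7}$$
Applying (4) to all signed sums of $k_0$ coordinates of $z^0$ gives
$$\mathbb P(w\notin\mathcal G)\le(2ep/k_0)^{k_0}e^{-k_0\lambda^2/(32K)}\le e^{-k_0}\le e^{-L^3}.\tag{8}$$

**Lemma 1.** For $w\in\mathcal G$ and $\omega\in\mathcal W$, the minimizer $\beta_w(\omega)$ is unique, and $|S\cup\operatorname{supp}\beta_w(\omega)|\le m/2$. On $\mathcal G\times\mathcal W$,
$$\|\beta_w(\omega)-\beta_{w'}(\omega')\|\le\kappa^{-1/2}\|w-w'\|+(a/32)\|\omega-\omega'\|.\tag{9}$$
The maps $\Phi_w(\omega)=\varphi(\beta_w(\omega))$ and $\Phi_w^S(\omega)=\mathbf 1_{S^c}\varphi(\beta_w(\omega))$ (coordinatewise product) send $\mathcal W$ into itself. Both are contractions with factor $1/16$.

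*Proof.* Let $\beta$ be any minimizer, and put $d=\beta-\beta^0$ and
$$U=S\cup\{j:|z_j^0|\ge\lambda/4\}\cup\{j:\omega_j<1/2\}.$$
Then $|U|\le38k_0$ and $\|\omega-\omega^0\|\le4\sqrt{k_0}$. For $j\notin U$ we have $\beta_j^0=0$ and $(z_j^0-z_j)d_j\le-\lambda|d_j|/4$. So (6) gives
$$\|Xd\|^2+\tfrac\lambda4\|d_{U^c}\|_1\le4\lambda\sqrt{k_0}\,\|d\|.$$
In particular, $\|d\|_1\le23\sqrt{k_0}\|d\|$.

Split $d$ into blocks of $m$ coordinates in decreasing order of magnitude. The Euclidean norms of all blocks after the first sum to at most $\|d\|_1/\sqrt m$. Hence
$$\|Xd\|\ge\sqrt\kappa\|d\|-2\sqrt K\|d\|_1/\sqrt m\ge\tfrac12\sqrt\kappa\|d\|.$$
Combining these bounds gives $\|d\|\le16\lambda\sqrt{k_0}/\kappa=a\sqrt{k_0}/2$ and $\|Xd\|^2\le64\lambda^2k_0/\kappa$.

If $j\notin U$ and $\beta_j\ne0$, then $|\langle x_j,Xd\rangle|=|z_j-z_j^0|\ge\lambda/4$. Any set of at most $m$ such indices thus has size at most $16K\|Xd\|^2/\lambda^2\le0.11m$. So there are at most $0.11m$ such indices, which proves the sparsity claim.

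Differences of minimizers are therefore $m$-sparse. Now (6) and (SR) give (9), and hence uniqueness.

The function $\varphi$ is $(2/a)$-Lipschitz, which gives the contraction factor. The set $S\cup\operatorname{supp}\beta^0$ has at most $2k_0$ elements, and outside it $1-\varphi(\beta_j)\le2|d_j|/a$. Both images of $\omega$ are therefore within $\sqrt{2k_0}+\sqrt{k_0}\le3\sqrt{k_0}$ of $\mathbf 1$. ∎

For $w\in\mathcal G$, let $\omega^*(w)$ be the unique fixed point of $\Phi_w^S$. From now on write
$$\beta=\beta_w(\omega^*(w)),\qquad\Delta=\beta-\theta,\qquad z=X^\top(w-X\Delta),\qquad R=\operatorname{supp}\beta\setminus S.$$
By (9),
$$\|\Delta(w)-\Delta(w')\|\le\kappa^{-1/2}\|w-w'\|+\tfrac1{16}\|\Delta(w)-\Delta(w')\|.$$
So $\Delta$ is $2\kappa^{-1/2}$-Lipschitz on $\mathcal G$, and its increments are $m$-sparse.

If $\omega_S=0$, the objective at $\theta+d$ equals $\frac12\|w-Xd\|^2+\lambda\sum_{j\notin S}\omega_j|d_j|$. This is unchanged when $(w,d)$ is replaced by $(-w,-d)$. Since $\varphi$ is even, uniqueness gives $\omega^*(-w)=\omega^*(w)$. Thus **$\Delta$ is odd**.

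### 4.3 False positives are scattered, and weak correlations cancel

**Lemma 2.** There is $c_0=c_0(\kappa,K)>0$ such that, with $q=(m/p)\,p^{-c_0}$,
$$\mathbb P(w\in\mathcal G,\ F\subseteq R)\le q^{|F|}\qquad\text{for every }F\subseteq[p].$$

*Proof.* By Lemma 1 we may assume $1\le|F|\le m$. For $j\in R$,
$$|z_j+\Delta_j|=\lambda\varphi(\Delta_j)+|\Delta_j|\ge\lambda.$$
Each signed sum $\sum_{j\in F}\pm(z_j+\Delta_j)$ is odd and $C\sqrt{|F|}$-Lipschitz on $\mathcal G$. By (4), the probability is at most $(2e^{-c\lambda^2})^{|F|}$. Now use (7), with $C_*$ large. ∎

For $y\in\mathbb R^n$, define the vector $h(y)$ of its weak correlations by
$$h_i(y)=\langle y,x_i\rangle\,\mathbf 1\{|\langle y,x_i\rangle|\le\tau\}.$$
Row $j$ of $H$ is $h(x_j)$.

**Lemma 3.** Fix $y$ with $\|y\|^2\le K/\kappa$ and put $h=h(y)$. With probability at least $1-2p^{-3}$, we have $w\in\mathcal G$ and
$$\|h_R\|\le L^{-1/2},\qquad\Big|\sum_{i\in R}h_i\Delta_i\Big|\le C.$$

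*Proof.* We have $\|h\|^2\le Cp/m$ and $\|h\|_\infty\le\tau$. Use $e^x\le1+2x$ on $[0,1]$, expand the product, and apply Lemma 2:
$$\mathbb E\,\mathbf 1_{\mathcal G}\,e^{\|h_R\|^2/\tau^2}\le\mathbb E\,\mathbf 1_{\mathcal G}\prod_i\Big(1+\frac{2h_i^2}{\tau^2}\mathbf 1\{i\in R\}\Big)\le e^{2q\|h\|^2/\tau^2}\le2.$$
Therefore $\mathbb P(w\in\mathcal G,\ \|h_R\|^2>1/L)\le2e^{-L^3}$.

The function $f=\sum_{i\notin S}h_i\Delta_i$ is odd on $\mathcal G$. It is $C$-Lipschitz there, because increments of $\Delta$ are $m$-sparse and any $m$ coordinates of $h$ have norm at most $C$. Extend it to an odd $C$-Lipschitz function on $\mathbb R^n$.

The gradient of a Lipschitz function vanishes almost everywhere on its zero set. So, almost everywhere on the open set $\mathcal G$,
$$\|\nabla f\|=\Big\|\sum_{i\in R}h_i\nabla\Delta_i\Big\|\le2\kappa^{-1/2}\|h_R\|.$$
Together with (8), this gives
$$(\mathbb E\|\nabla f\|^L)^{1/L}\le CL^{-1/2}+C(3e^{-L^3})^{1/L}\le CL^{-1/2}.$$
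By (5), $(\mathbb E|f|^L)^{1/L}\le C$. Markov's inequality gives $\mathbb P(|f|>e^3C)\le p^{-3}$. ∎

### 4.4 The good event

The objects defined next depend on $X$ and $S$ but not on $w$. Put
$$y_j=X_SG_{SS}^{-1}e_j\quad(j\in S),\qquad y_j=P_S^\perp x_j\quad(j\notin S).$$
For $i\neq j$, draw an arrow $j\to i$ if $|G_{ji}|>\tau$ or $|\langle y_j,x_i\rangle|>\tau$. By (3), out-degrees are at most $L^5$.

A *$j$-cluster* is a set $F\ni j$ all of whose elements can be reached from $j$ by directed paths inside $F$. Fix $D=\lceil3/c_0\rceil$. Listing elements in order of discovery shows that there are at most $(r-1)!\,L^{5(r-1)}$ $j$-clusters of size $r$. So there are at most $L^{6D}$ of size at most $D+1$.

Define
$$\bar\nu_j=\max\{\nu_j(S\cup F):\ F\ni j,\ |F|\le D\},$$
$$B=S\cup\{\Gamma\text{-neighbours of }S\}\cup\{i:\|G_{i,S}\|>K\delta\}.$$
For $|I|\le m$, the squared Frobenius norm of $G_{I,S}$ is at most $K^2s$. Since $s/\delta^2<m$, the last set in $B$ has at most $s/\delta^2\le sL$ elements. With (3), this gives $|B|\le sL^5$.

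Now let $M_j$ be the largest norm of the projection of $w$ onto $\operatorname{span}\{x_i,y_i:i\in F\}$, over all $j$-clusters $F$ with $|F|\le D$. Gaussian concentration gives
$$\mathbb P(M_j>\sqrt{2D}+x)\le L^{6D}e^{-x^2/2}.$$
Take $x=t(k)+C\ell$ and sum over $k\le p$. For any fixed list $j_1,j_2,\dots$ of distinct indices, with probability at least $1-1/L$,
$$M_{j_k}\le t(k)+C\ell\quad\text{for all }k.\tag{10}$$

With probability at least $1-4/L$, we have $w\in\mathcal G$ and all of the following.

* **(E1)** The conclusions of Lemma 3 hold for every $y\in\{x_j,y_j:j\in[p]\}$.
* **(E2)** $\|\Delta\|_\infty\le C\sqrt L$, and $|H_{j,S}\Delta_S|\le C\sqrt L\,\|H_{j,S}\|$ for every $j$.
* **(E3)** For every $j$, each $j$-cluster $F$ with $F\setminus\{j\}\subseteq R$ has $|F|\le D$.
* **(E4)** Inequality (10) holds for three lists: $B$ in decreasing order of $\bar\nu_j$, $[p]$ in increasing order of $u_j$, and $S$ in any fixed order.

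Here (E2) follows from (4), with failure probability at most $1/p$. A violation of (E3) contains a $j$-cluster of size $D+1$. By Lemma 2, this has probability at most $pL^{6D}q^D\le1/p$. We work on the good event for the rest of Section 4.

### 4.5 A coordinatewise bound with the sharp constant

**Lemma 4.** For every $j$, $\ |\Delta_j|\le\bar\nu_j(M_j+C)$.

*Proof.* Assume $j\in S\cup R$, since otherwise $\Delta_j=0$. Let $F$ consist of $j$ and all vertices reachable from $j$ by directed paths whose later vertices lie in $R$. By (E3), $|F|\le D$. Put
$$V=S\cup F,\qquad w'=w-X_{R\setminus F}\Delta_{R\setminus F}.$$
Let $\Pi_0$ project onto $\operatorname{span}\{y_i:i\in F\cap S\}$, and let $\Pi_1$ project onto $\operatorname{span}\{y_i:i\in F\setminus S\}$. These spaces are orthogonal, and $F\cap S\subseteq\{j\}$. Put $\Pi=\Pi_0+\Pi_1$.

No arrow leads from $F$ to $R\setminus F$. For $i\in F$, (E1) and (E2) therefore give
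$$|\langle y_i,w-w'\rangle|=\Big|\sum_{l\in R\setminus F}h_l(y_i)\Delta_l\Big|\le C+CD\tau\sqrt L\le C.$$
The Gram matrix of $(y_i)_{i\in F\setminus S}$ is a Schur complement of $G_{VV}$, so its eigenvalues are at least $\kappa$. Also $\|y_j\|^2\ge1/K$ if $j\in S$. Hence $\|\Pi(w-w')\|\le C$, and $\|\Pi w'\|\le M_j+C$.

The residual $r=w'-X_V\Delta_V$ is orthogonal to the columns of $X_S$, because $\omega^*_S=0$. Thus
$$X_V\Delta_V=P_Sw'+v,\qquad\text{where }v=\sum_{i\in F\setminus S}\Delta_iy_i.$$
The optimality conditions give
$$0\le\sum_{i\in F\setminus S}\Delta_iz_i=\langle v,r\rangle=\langle v,w'\rangle-\|v\|^2,$$
so $\|v\|\le\|\Pi_1w'\|$.

Let $\psi=X_VG_{VV}^{-1}e_j$. Then $\|\psi\|=\nu_j(V)\le\bar\nu_j$. The vector $P_S\psi$ equals $y_j$ if $j\in S$ and is zero otherwise. By Cauchy–Schwarz,
$$|\Delta_j|=|\langle\psi,X_V\Delta_V\rangle|\le\|P_S\psi\|\,\|\Pi_0w'\|+\|P_S^\perp\psi\|\,\|\Pi_1w'\|\le\|\psi\|\,\|\Pi w'\|.\qquad∎$$

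Different numbers $\bar\nu_j$ may be attained in different models. The next lemma nearly attains enough of them in a single model of size at most $s$.

**Lemma 5.** List $B$ as $j_1,j_2,\dots$ in decreasing order of $\bar\nu_j$. Then $2t(k)\bar\nu_{j_k}\le a_2+C\ell$ for every $k\le|B|$.

*Proof.* The claim is immediate if $k<2L^7$. Otherwise let $J$ consist of $\lfloor k/L^7\rfloor$ of the first $k$ indices, so that $|J|\le s/L^2$. For $j\in J$ choose $F_j$ attaining $\bar\nu_j$, and put $W=S\cup\bigcup_{j\in J}F_j$. Then $|W|\le s(1+1/L)$, and $\nu_j(W)\ge\bar\nu_{j_k}$ for all $j\in J$.

Let $E$ consist of the $(|W|-s)_+$ indices $i\in W$ with the smallest values of $\sum_{j\in J}(h_i^{j,W})^2$. Since $|E|\le|W|/L$,
$$\sum_{j\in J}\|h_E^{j,W}\|^2\le\frac{K|J|}{\kappa L}.$$
So at least $|J|/2\ge k/(4L^7)$ indices $j\in J$ satisfy $\|h_E^{j,W}\|^2\le2K/(\kappa L)<1$. These indices lie outside $E$, because $h_j^{j,W}=1$.

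For each of them, insert the restriction of $h^{j,W}$ to $W\setminus E$ into (2). This gives $\nu_j(W\setminus E)\ge\bar\nu_{j_k}-C/\sqrt L$. Since $|W\setminus E|\le s$,
$$a_2\ge2\big(t(k)-t(4L^7)\big)\big(\bar\nu_{j_k}-C/\sqrt L\big)\ge2t(k)\bar\nu_{j_k}-C\ell.\qquad∎$$

### 4.6 Steps 1 and 2

We have $a-a^*\ge cC_*\delta\sqrt L\ge cC_*\ell$. For $C_*$ large, Lemmas 4 and 5 and (E4) give
$$|\Delta_j|\le a_2/2+C\ell\le a/2-1\qquad(j\in B).\tag{11}$$
In particular, $\varphi(\beta_j)=0$ for $j\in S$. So $\omega^*$ is also the fixed point of $\Phi_w$, which is the map iterated in Step 1. By Lemma 1, the output $b$ of Step 1 satisfies
$$\|b-\beta\|\le(a/32)\,16^{-\lceil\log(ap)\rceil}\sqrt p\le1/2,\qquad\|b-\beta\|_0\le m.$$
Combined with (11), this yields
$$A\cap B=S,\qquad A\setminus S\subseteq R,\qquad\operatorname{sign}b_S=\operatorname{sign}\theta_S.$$

### 4.7 Step 3

The set $B$ contains all $\Gamma$-neighbours of $S$. So each component of $\Gamma[A]$ is either *true*, meaning contained in $S$, or *false*, meaning contained in $R\setminus B$. Each component is a $j$-cluster for every one of its elements $j$.

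Every false component is isolated. Its size is at most $D$ by (E3). By (E1), each of its elements $i$ satisfies
$$\|H_{i,A}\|\le\|G_{i,S}\|+\|H_{i,R}\|\le K\delta+L^{-1/2}\le2K\delta.$$
It remains to show that the test decides correctly on each isolated component $F$. If $|F|>s$, then $F$ is false and is deleted. So assume $|F|\le s$.

Since $S\subseteq A$ and $F$ is a component, $G_{F,F^c}\theta_{F^c}=H_{F,F^c}\theta_{F^c}$. Hence
$$X_F^\top Y-H_{F,F^c}b_{F^c}=X_F^\top(X_F\theta_F+w)-H_{F,F^c}(b-\theta)_{F^c}.$$
For $i\in F$, coordinate $i$ of $H_{F,F^c}(b-\theta)_{F^c}$ equals
$$H_{i,F^c}(b-\beta)_{F^c}+H_{i,S}\Delta_S+H_{i,R}\Delta_R-H_{i,F}\Delta_F.$$
By (SR), isolation, (E1) and (E2), these four terms are bounded in absolute value by $K/2$, $C\delta\sqrt L$, $C$ and $CD\tau\sqrt L$. Consequently
$$\big|\,Q_F-\|X_F\theta_F+P_Fw\|\,\big|\le C\delta\sqrt L.$$

Pick $j\in F$, and let $k$ be its position in the increasing list of the $u_i$. We have $\|P_Fw\|\le M_j$. By (E4), there is a constant $C_1=C_1(\kappa,K)$ such that
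$$Q_F\le t(k)+C_1\delta\sqrt L\quad\text{if $F$ is false},\tag{12}$$
$$Q_F\ge a\,u(F)-t(k\wedge s)-C_1\delta\sqrt L\quad\text{if $F$ is true}.\tag{13}$$
This is the constant used in Step 3. By the definition of $a_1$, for $C_*$ large,
$$a\,u(F)\ge a\,u_{(k)}\ge t(k)+t(k\wedge s)+3C_1\delta\sqrt L.\tag{14}$$

There are three cases.

* If $F$ is true, (13) and (14) show that $Q_F$ is at least both terms of the deletion threshold. So $F$ is kept.
* If $F$ is false and $k\le s$, (12) and (14) give $Q_F<a\,u(F)/2$. So $F$ is deleted.
* If $F$ is false and $k>s$, they give $Q_F<a\,u(F)-t(s)-C_1\delta\sqrt L$. So $F$ is deleted.

The output is exactly $S$, with the correct signs. ∎

## 5. Proof of Theorem 1(b)

**Lemma 6.** Let $1\le r\le N/2$, $0\le\rho\le1/4$ and $\mu>0$. Suppose $v_1,\dots,v_N\in\mathbb R^n$ satisfy
$$\big|\langle v_i,v_j\rangle-\mu^2\mathbf 1\{i=j\}\big|\le\rho\mu^2\quad\text{for all }i,j.\tag{15}$$
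Let $I$ be a uniformly random $r$-subset of $[N]$, and observe $\sum_{i\in I}v_i+w$. There is an absolute constant $C_2$ such that, if
$$\mu\le(1-4\rho)\big(t(N)+t(r)\big)-C_2\ell,$$
then every estimator of $I$ is correct with probability at most $2/L$.

*Proof.* Maximum likelihood is optimal under the uniform prior, so it suffices to consider it. Condition on $I$ and put $W_i=\langle v_i,w\rangle/\mu$. Then $\operatorname{Var}W_i\le2$, and $\mathbb E(W_i-W_j)^2\ge2(1-2\rho)$ for $i\ne j$.

The expected maximum of $k$ independent standard Gaussians is at least $t(k)-C$. Apply the Sudakov–Fernique inequality and Gaussian concentration to $\max_{j\notin I}W_j$ and $\max_{i\in I}(-W_i)$. For $C_2$ large, with probability at least $1-2/L$ there are $i\in I$ and $j\notin I$ with
$$W_j-W_i>(1-2\rho)\big(t(N)+t(r)\big)-C_2\ell\ge(1+2\rho)\mu.$$
Then $\langle w,v_j-v_i\rangle>\frac12\|v_j-v_i\|^2$. Swapping $i$ for $j$ strictly increases the likelihood, so maximum likelihood fails. ∎

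**Lemma 7.** Under the standing assumptions of Theorem 1, there are integers $N\le p$ and $1\le r\le N/2$, and a number $\gamma\ge\sqrt\kappa$, with
$$\gamma a^*\le t(N)+t(r)+C\ell$$
and the following property. For every $a>0$ there are $\theta^0,g^1,\dots,g^N\in\mathbb R^p$ such that:

* the vectors $\theta^0+\sum_{i\in I}g^i$, for $|I|=r$, belong to $\Theta(s,a)$ and have distinct supports;
* the vectors $v_i=Xg^i$ satisfy (15) with $\mu=\gamma a$ and $\rho=C\tau$.

*Proof.* In each of two cases we construct a set $J$ of size $N$ and vectors $(h^j)_{j\in J}$ with
$$\sqrt\kappa\le\|Xh^j\|\le\gamma,\qquad|\langle Xh^i,Xh^j\rangle|\le C\tau\quad(i\ne j).$$
We then put $g^j=\gamma a\,h^j/\|Xh^j\|$. This multiplies $h^j$ by at least $a$ and gives (15).

In both cases, $k$ denotes the index attaining the maximum that defines $a^*$. Since $a^*\ge c\sqrt L$, we have $k\ge p^c$. The constructions give $N\ge k/L^C\ge2$.

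*Case $a^*=a_1$.* For each of the $k$ indices with the smallest $u_j$, choose $h\in\Theta(s,1)$ with $h_j\ne0$ and $\|Xh\|=u_j$. Then
$$\|h\|_0\le\|h\|_1\le\|h\|^2\le K/\kappa=:d_0.$$
Let $h^j$ be the restriction of $h$ to the component of $j$ in $\Gamma[\operatorname{supp}h]$. The cross term between this component and the rest is at most $\tau d_0^2$ in absolute value. Hence $\|Xh^j\|\le\gamma:=u_{(k)}+C\tau$.

By (3), we can greedily choose $N\ge k/L^C$ of these indices at pairwise $\Gamma$-distance greater than $2d_0$. The corresponding supports are disjoint and non-adjacent, so the cross products are at most $\tau d_0^2$ in absolute value.

Take $\theta^0=0$ and $r=\min\{\lfloor N/2\rfloor,\max(1,\lfloor s/d_0\rfloor)\}$. Sums of $r$ of the $g^j$ are $s$-sparse, and $r\ge(k\wedge s)/L^C$. Finally,
$$\gamma a^*\le t(k)+t(k\wedge s)+C\le t(N)+t(r)+C\ell.$$

*Case $a^*=a_2$.* Let $V$ attain the maximum, and let $J_0\subseteq V$ consist of the $k$ indices with the largest $\nu_j(V)$. Keep each element of $J_0$ independently with probability $\tau^2$, obtaining $J_1$. Given $j\in J_1$, the expectation of $\|h^{j,V}_{J_1\setminus\{j\}}\|^2$ is at most $\tau^2K/\kappa$.

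Discard the indices for which this quantity exceeds $2\tau^2K/\kappa$. By Markov's inequality, some outcome leaves a set $J$ of size $N\ge\tau^2k/2$. It satisfies $\|h^{j,V}_{J\setminus\{j\}}\|\le C\tau$ for all $j\in J$.

Let $h^j$ be $h^{j,V}$ with the coordinates in $J\setminus\{j\}$ set to zero. Then $\|Xh^j\|\le\gamma:=1/\nu_{(k)}(V)+C\tau$. The cross products are $O(\tau)$, because
$$\langle Xh^{i,V},Xh^{j,V}\rangle=h_i^{j,V}/\nu_i(V)^2.$$

Take $r=\lfloor N/2\rfloor$, and let $\theta^0$ be a sufficiently large multiple of $\mathbf 1_{V\setminus J}$. Then $\theta^0+\sum_{j\in I}g^j$ belongs to $\Theta(s,a)$ and has support $(V\setminus J)\cup I$. Finally, $\gamma a^*\le2t(k)+C\le t(N)+t(r)+C\ell$. ∎

To prove Theorem 1(b), put $T=t(N)+t(r)$. Lemma 7 gives $T\ge c\sqrt L$. If $0<a\le(1-C_*\delta)a^*$ and $C_*$ is large, then
$$\mu=\gamma a\le(1-C_*\delta)T+C\ell\le(1-4\rho)T-C_2\ell.$$
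Subtract $X\theta^0$ from $Y$ and apply Lemma 6. ∎

## 6. Proof of Theorem 2

We may take $\sigma=1$. The deterministic $p\times p$ design $\Sigma^{1/2}$ satisfies (SR) with $m=p$, and its threshold is $a^*(\Sigma,s)$.

**(a)** Apply Lemma 7 to $\Sigma^{1/2}$ with amplitude $\sqrt n\,a$, and divide the resulting parameter vectors by $\sqrt n$. This family does not depend on $X$.

By Bernstein's inequality and a union bound over at most $p^2$ pairs, with probability tending to $1$ the vectors $v_i=Xg^i/\sqrt n$ satisfy (15) with $\rho=C\tau+C\sqrt{L/n}=o(1)$. Also $\mu\le(1-\varepsilon)T+C\ell$ and $T\ge c\sqrt L$. Lemma 6, applied conditionally on $X$, proves the claim.

**(c)** Let $m=\min\{p,\lfloor cn/L\rfloor\}$ with $c$ small. Then $s=o(m)$ and $m\ge L^5$. The standard bounds on the extreme singular values of Gaussian matrices [19] and a union bound over supports give, with probability tending to $1$,
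$$\Big|\frac{\|Xh\|}{\sqrt n\,\|\Sigma^{1/2}h\|}-1\Big|\le C\sqrt{kL/n}\qquad\text{for }k\in\{s,m\}\text{ and all }h\text{ with }0<\|h\|_0\le k.$$
So $X/\sqrt n$ satisfies (SR) with constants $\kappa/4$ and $4K$.

By (2) and the definition of $u_j$, the case $k=s$ gives $a^*(X^\top X/n,s)=(1+o(1))\,a^*(\Sigma,s)$. Finally, $\log(p/m)\le\log_+(p/n)+\log L+C$, while $na^2\ge cL$. Theorem 1(a) therefore applies to the design $X/\sqrt n$ and the parameter $\sqrt n\,\theta$.

**(b)** We transform the data into a sample from the design $\Sigma^{1/2}$, up to vanishing total variation error. The sample split is as in [9].

Fix $\eta>0$ with $(1+\varepsilon)^2(1-\eta)>1+\eta$. The Lasso on the first $\lfloor\eta n\rfloor$ observations gives $\hat\theta$ with $\|\hat\theta-\theta\|=O_P(\sqrt{sL/n})=o_P(1)$, uniformly over $s$-sparse $\theta$ [20, 21]. Condition on $\hat\theta$ and put $g=\Sigma^{1/2}(\theta-\hat\theta)$.

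Let $(X',Y')$ be the remaining $n'$ observations. Define
$$\xi=Y'-X'\hat\theta,\qquad U=\frac{\Sigma^{-1/2}X'^\top\xi}{\sqrt{n'}},\qquad v=\frac{\|\xi\|^2}{n'},\qquad\chi=\frac{v}{1+\|g\|^2}.$$
Then $\chi=1+O_P(n^{-1/2})$, and $v\le1+\eta$ with probability tending to $1$. Gaussian conditioning, row by row, gives
$$U\mid\xi\ \sim\ N\big(\chi\sqrt{n'}\,g,\ vI-\chi gg^\top\big).$$

Add independent $N(0,(1+\eta-v)_+I)$ noise to $U$, and call the result $U'$. When $v\le1+\eta$, its conditional law differs from $N(\sqrt{n'}g,(1+\eta)I)$ only in the direction of $g$. In that direction the means differ by $|\chi-1|\sqrt{n'}\|g\|=o_P(1)$, and the variances differ by $\chi\|g\|^2=o_P(1)$.

Hence the observable vector
$$\widetilde Y=\frac{U'+\sqrt{n'}\,\Sigma^{1/2}\hat\theta}{\sqrt{1+\eta}}$$
is within total variation $o(1)$ of $N(\Sigma^{1/2}\tilde\theta,I_p)$, uniformly in $\theta$, where $\tilde\theta=\sqrt{n'/(1+\eta)}\,\theta$. By the choice of $\eta$, the amplitude $a\sqrt{n'/(1+\eta)}$ exceeds $a^*(\Sigma,s)$ by a fixed factor greater than $1$. Apply Theorem 1(a) with $m=p$. ∎

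## 7. Proof of Theorem 3

Reductions from negative-spike sparse PCA to sparse regression appear in [14, 15]. Our padding step is a form of the rejection sampling used in [22].

Choose $\gamma'\in(\gamma,1/\kappa)$ and $\eta>0$ with $\kappa\gamma'<1-\eta$. Take $\Lambda>4/\eta^2$ so large that $\gamma\,(1+(3\Lambda)^{-1/2})<\gamma'$. Put
$$a=\gamma't(p)/\sqrt n,\qquad\alpha=a\sqrt s=o(1),\qquad1/\kappa_0=1/\kappa-\alpha^2.$$

**The target model.** Let $S$ be a uniformly random $s$-subset of $[p]$, and put
$$v=\mathbf 1_S/\sqrt s,\qquad\theta=\alpha v,\qquad\Sigma=I_p-(1-\kappa_0)vv^\top.$$
For large $s$ we have $\kappa I\preceq\Sigma\preceq I$ and $(\Sigma^{-1})_{jj}=1+O(1/s)$. By (1), $a\ge\gamma a_n^*$. So the assumed selector succeeds in this model, and it suffices to simulate the model.

The response $Y\sim N(0,(1+\alpha^2\kappa_0)I_n)$ can be sampled without knowing $S$. Let $O$ be an orthogonal matrix, computed from $Y$, whose first row is $Y^\top/\|Y\|$.

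Given $Y$ and $S$, the rows of $OX$ are independent Gaussian vectors. Their covariance is $I_p-(1-\kappa)vv^\top$, because $\kappa_0/(1+\alpha^2\kappa_0)=\kappa$. All rows have mean zero except the first, which has mean $\mu\mathbf 1_S$ with
$$\mu=\frac{\|Y\|\,a\kappa_0}{1+\alpha^2\kappa_0}=(\kappa\gamma'+o_P(1))\,t(p).$$
We may therefore assume $0<\mu\le(1-\eta)t(p)$. Rows $2,\dots,n$ are obtained by padding the corresponding input samples with independent standard Gaussians.

**The first row.** Let $f_\mu$ be the $N(\mu,1)$ density, and put $\pi_0=2d/p$. Let $g$ be the probability density proportional to $(f_0-\pi_0f_\mu)_+$. It can be sampled by rejection from $f_0$, with acceptance probability at least $1-\pi_0$.

The mixture $\pi_0f_\mu+(1-\pi_0)g$ is within total variation $\pi_0\zeta$ of $f_0$, where $\zeta=\int(f_\mu-f_0/\pi_0)_+$. Since $\log(1/\pi_0)\ge(1-\eta)L$,
$$\zeta\le\mathbb P\Big(N(0,1)>\frac{\log(1/\pi_0)}{\mu}-\frac\mu2\Big)\le\mathbb P\Big(N(0,1)>\frac{\eta\,t(p)}2\Big)\le p^{-\eta^2/4}.$$
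So drawing the $p-s$ null entries of the first row from this mixture changes the law by at most $2d\zeta=o(1)$.

Draw $N\sim\operatorname{Bin}(p-s,\pi_0)$. With probability tending to $1$, $N\ge d$. Add $\mu$ to all $d$ coordinates of the first input sample. Append $N-(d-s)$ independent draws from $f_\mu$ and $p-s-N$ independent draws from $g$. Then apply one uniformly random permutation to the columns of the whole matrix.

The coordinates in the hidden support now have exactly the required law. The null entries of the first row consist of $N$ draws from $f_\mu$ and $p-s-N$ draws from $g$, in random order. This is the law of i.i.d. draws from the mixture.

Multiplying by $O^\top$ gives a triple $(S,X,Y)$ within total variation $o(1)$ of the target model. Run the selector and undo the permutation. ∎
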